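\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathscr F}
\newcommand{\LL}{\mathscr L}
\newcommand{\MM}{\mathscr M}
\newcommand{\GG}{\mathscr G}
\newcommand{\BB}{\mathscr B}
\newcommand{\ZZ}{\mathscr Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ip}{\,\lrcorner\,}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Der}{Der}
\begin{document}

\title{Non-alternating Hamiltonian Lie algebras in characteristic 2:\\ short proofs of classification and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent ABSTRACT. Short proofs are given of the three main results of Kondrateva, Kuznetsov and Chebochko on non-alternating Hamiltonian Lie algebras: the classification of the graded algebras, the description of their filtered deformations by differential forms, and rigidity. The deformation theorem is shown to be false for one family of flags in four variables, and is proved for all other flags originally admitted.

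\bigskip

The Lie algebras of divided powers with bracket $\sum\partial_if\,\partial_ig$ were introduced in characteristic 2 by L.~Lin \cite{Lin}; they include a series found by I.~Kaplansky \cite{Kap}. A.V.~Kondrateva, M.I.~Kuznetsov and N.G.~Chebochko \cite{KKC} studied such algebras for an arbitrary flag and an arbitrary non-alternating form. In the numbering of their introduction, they classify the graded algebras (Theorems 1.1 and 5.2), realize filtered deformations by forms (Theorem 2.3), and reduce the forms to their initial terms (Theorem 3.2). The case of three variables is treated in \cite{Kon}. Deformations are taken up again in \cite{KK1,KK2}. According to its abstract, \cite{KK2} establishes the homology estimate on which the deformation theorem of \cite{KKC} rests, with an extra restriction for four variables.

Here all three results are proved independently of \cite{KKC}. The classification (Theorems \ref{bil} and \ref{main}) follows from a change of basis and a count of products of constant vector fields. For deformations (Theorem \ref{def}), two explicit brackets replace the homology estimate, and the invariant form is constructed directly. For rigidity (Theorem \ref{darboux}, Corollary \ref{rigid}), the case analysis of \cite{KKC} is replaced by one congruence, which shows that the relevant orbits of forms are cosets of an additive group.

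Two statements of \cite{KKC} need correction. The deformation theorem fails for certain flags with $n=4$ (Remark \ref{counter}). An isomorphism of non-graded algebras preserves the form only up to a scalar, as in \cite[Theorem 3]{Kon}, and the scalar cannot be dropped (Remark \ref{scalar}). Apart from these corrections, the hypotheses below are those of \cite{KKC}.

Besides standard facts, we use only Kuznetsov's general embedding theorem \cite{K}, stated below. Several ideas are borrowed. The spaces $\Phi_{qr}$, the group $G'$ and successive approximation come from S.M.~Skryabin \cite{S}, through \cite{KKC}. Invariant forms are obtained by coinduction, as in \cite{Bl,K,Sk}. Recognizing the standard subalgebra by its codimension follows \cite{Sk,KKC}, and ranks of inner derivations were used for this purpose in \cite{Lin,Kon}.

Throughout, $K$ is a perfect field of characteristic 2.

\setcounter{section}{-1}
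\section{Symmetric forms and Poisson brackets}

Let $E$ be a space of dimension $n\geqslant2$ with a flag $\F\colon E=E_0\supseteq E_1\supseteq\ldots$ ending in $0$. Put $V=E^*$ and $V_j=\operatorname{Ann}E_j$. A basis $x_i$ of $E$, with dual basis $\partial_i$, is \emph{coordinated} with $\F$ if $V_j=\langle\partial_i\mid m_i\leqslant j\rangle$ for some \emph{heights} $m_i\geqslant1$. It can be chosen compatible with any one further chain of subspaces.

The divided power algebra $O=O(\F)=\bigoplus O_k$ has the basis $x^{(\alpha)}$, $\alpha\leqslant\delta=(2^{m_i}-1)_i$. Its maximal ideal is $\mm$, and $f^2=0$ for $f\in\mm$. The Lie algebra $W=W(\F)=\bigoplus O\partial_i$ has the standard filtration $W_{(j)}$, and its 2-closure in $\Der O$ is
\[
\overline W=W\oplus\langle\partial_i^{2^s}\mid 0<s<m_i\rangle .
\]
An isomorphism $O(\F)\to O(\F')$ is \emph{admissible} if it respects divided powers. Put
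\[
z_i=x_i^{(2^{m_i})},\qquad \widetilde O=O+\langle z_1,\ldots,z_n\rangle,\qquad A=K[\partial_1,\ldots,\partial_n]/(\partial_i^{2^{m_i}}).
\]
The pairing $\langle p,f\rangle=(pf)(0)$ identifies $A_k$ with $O_k^*$.

A symmetric form is a symmetric $O$-multilinear function on $W$. For 1-forms, $\theta^{(2)}=\theta\otimes\theta$ and $\theta\theta'=\theta\otimes\theta'+\theta'\otimes\theta$. The differential is given by the usual formula; thus $(d\omega)_{ijk}=\partial_i\omega_{jk}+\partial_j\omega_{ik}+\partial_k\omega_{ij}$, and $D\omega=D\ip d\omega+d(D\ip\omega)$. The alternating forms make up the de Rham complex $\Omega$. By the K\"unneth formula, $H^1(\Omega)$ and $H^2(\Omega)$ have the bases $dz_i$ and $dz_idz_j$, $i<j$.

A \emph{Hamiltonian form} is a closed symmetric 2-form $\omega$ whose value $\omega_0=\omega(0)$ is nondegenerate and non-alternating. Taking $j=k$ above shows that $\omega_{jj}\in K$, so $\omega-\omega_0$ is alternating. The fields annihilating $\omega$ are the $D_f$, $f\in\widetilde O$, where $D_f\ip\omega=df$. They form the algebra $\widetilde P(\F,\omega)\cong\widetilde O/K$ with bracket $\{f,g\}=D_fg\in O$. Put $P=O/K$ and $P^{(1)}=[P,P]$. A (non-alternating) \emph{Hamiltonian algebra} is any $\LL$ with $P^{(1)}\subseteq\LL\subseteq\widetilde P$, filtered by $\LL_j=\LL\cap W_{(j)}$. Then $L=\gr\LL$ is a graded Hamiltonian algebra for $\omega_0$, and $L_{-1}=V$. Since $VO_{k+1}=O_k$ for $k<|\delta|$,
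\begin{equation}\label{low}
O_k\subseteq L_{k-2}\qquad(0<k<|\delta|).
\end{equation}

A nondegenerate symmetric bilinear form over $K$ is determined by its dimension and by whether it is alternating \cite{Al}. So $\omega_0=\sum(de_i)^{(2)}$ in some basis $e_i$ of $E$, in general not coordinated with $\F$. Let $t_i$ be the dual basis, and put $u=\sum e_i$, $v=\sum t_i$. For $\omega_0$ we have
\[
\{f,g\}=\sum t_if\cdot t_ig,\qquad v\ip\omega_0=du,\qquad \omega_0(a,a)=(au)^2,\qquad\{x,x\}=(vx)^2,
\]
where $a\in V$, $x\in E$. The isotropic vectors of $V$ form the hyperplane $V^0=\Ker u$. The condition $v\notin V_1$ says that some variable of height greater than 1 is non-isotropic.

Let $T$ be the torus spanned by the fields $e_it_i$ if $v\notin V_1$, and by the fields $e_it_i+e_jt_j$ if $v\in V_1$.

\begin{lemma}\label{schur}
Let $n\geqslant3$ or $v\notin V_1$.

(1) $T$ lies in the 2-closure of $L_0$.

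(2) Every $L_0$-invariant bilinear form on $V$ is a multiple of $\omega_0$.

(3) A form that vanishes at $0$ and is invariant under a subalgebra $\LL\subseteq W$ with $\gr\LL=L$ is zero.
\end{lemma}
\begin{proof}
The field $D_{e_ie_j}=e_it_j+e_jt_i$ has square $e_it_i+e_jt_j$. If $x=\sum c_ie_i\in E_1$ and $vx\ne0$, then $x^{(2)}\in L_0$. Modulo the $D_{e_ie_j}$ it is the diagonal field $\sum c_i^2e_it_i$, of nonzero trace. This gives (1). The $t_i$ have distinct $T$-weights and are interchanged by the $D_{e_ie_j}$, so only scalars commute with $L_0$ on $V$. This gives (2). In (3), the lowest homogeneous component of the form is killed by all $\partial_i$, hence is constant.
\end{proof}

\begin{theorem}[Kuznetsov {\cite[Theorem 1.1]{K}}]\label{emb}
Let $\LL$ be a finite-dimensional Lie algebra, $\LL_0$ a subalgebra containing no nonzero ideal, and $V=\LL/\LL_0$. Let $V_j$ consist of the classes of those $y\in\LL$ for which $(\ad y)^{2^j}$ is a sum of a derivation normalizing $\LL_0$ and derivations $(\ad y')^{2^i}$ with $y'\in\LL$, $i<j$. These subspaces define a flag $\F=\F(\LL,\LL_0)$. There is an embedding $\tau\colon\LL\to W(\F)$ with $\tau^{-1}W_{(0)}=\LL_0$, and it is unique up to an admissible automorphism.
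\end{theorem}

\section{Bilinear forms on a space with a flag}

Let $b$ be a nondegenerate symmetric form on $V$. For $q,r\geqslant1$ put
\[
X_{qr}=V_q\cap V_{r-1}^\perp,\qquad \Phi_{qr}=X_{qr}/(X_{q-1,r}+X_{q,r+1}),\qquad n_{qr}=\dim\Phi_{qr}.
\]
Let $n^1_{qr}$ be the codimension of the image of $X_{qr}\cap V^0$ in $\Phi_{qr}$. Thus $n^1_{qr}=1$ if $V^0$ contains $X_{q-1,r}$ and $X_{q,r+1}$ but not $X_{qr}$, and $n^1_{qr}=0$ otherwise.

\begin{theorem}\label{bil}
Two triples $(V,\F,b)$ are isomorphic if and only if they have the same numbers $n_{qr}$ and $n^1_{qr}$.
\end{theorem}
\begin{proof}
Necessity is clear. For $q>r$, a \emph{block of type} $(q,r)$ is a plane with a basis $a,w$ of heights $r,q$ such that $b(a,a)=0$, $b(a,w)=1$, $b(w,w)\in\{0,1\}$. A block of type $(q,q)$ is a nondegenerate subspace whose nonzero vectors all have height $q$.

Take the least $r$ with $V_r\ne0$ and the least $q$ with $b(V_q,V_r)\ne0$. If $q=r$, let $B$ be a complement to the radical of $b|_{V_r}$. If $q>r$, choose a block $B=\langle a,w\rangle$ with $a\in V_r$, $w\in V_q$. The orthogonal projection onto $B$ preserves each $V_j$. This is clear for $j<r$ and for $j\geqslant q$, and otherwise it maps $V_j\subseteq a^\perp$ into $Ka$. By induction, $V$ is an orthogonal sum of blocks compatible with the flag. Merge all blocks of the same type $(q,q)$.

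Suppose that distinct non-alternating blocks $B,B'$ have types $(q,r)$, $(q',r')$ with $r\leqslant r'\leqslant q'\leqslant q$. Then $q>r$ and $B=\langle a,w\rangle$. Take $w'\in B'$ with $b(w',w')=1$ and substitute
\[
w\mapsto w+w',\qquad y\mapsto y+b(y,w')a\quad(y\in B').
\]
This preserves the flag, orthogonality and the Gram matrix of $B'$, and makes $B$ alternating. So we may assume that no such pair exists.

A block of type $(q,r)$, $q>r$, contributes 1 to $n_{qr}$ and to $n_{rq}$, and the block of type $(q,q)$ has dimension $n_{qq}$. Further, $X_{qr}\not\subseteq V^0$ exactly when some non-alternating block has type $(q',r')$ with $q'\leqslant q$, $r'\geqslant r$. Hence $n^1_{qr}$ is the number of non-alternating blocks of type $(q,r)$. The invariants therefore determine all the blocks.
\end{proof}

\section{Filtered deformations}

Let $L$ be a graded Hamiltonian algebra for $(\F,\omega_0)$. A \emph{filtered deformation} of $L$ is a filtered algebra $\LL$ with $\gr\LL=L$. We consider the condition
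\begin{equation}\label{H}
n\geqslant5,\quad\text{or}\quad n=4\text{ and }V^0\not\subseteq V_1,\quad\text{or}\quad n\leqslant3\text{ and }v\notin V_1.
\end{equation}

\begin{proposition}\label{der}
Under \eqref{H}, a nonzero derivation $D$ of $L$ of degree $-k<0$ equals $(\ad a)^k$, where $a\in V$ and $k$ is a power of 2.
\end{proposition}
\begin{proof}
Since $[D,(\ad X)^2]=\ad[DX,X]$, the torus $T$ acts trivially on $\Der L/\ad L$. Subtracting an inner derivation if $k=1$, we may assume that $D$ commutes with $T$.

For reasons of degree, $D$ kills the $f\in L$ with $\deg f\leqslant k$; in particular it commutes with $V$. The ideal $P^{(1)}$ has zero centralizer in $L$. Hence $D$ is determined by its restriction to $P^{(1)}$, and then by its restriction to $P^{(1)}_{k-1}$. We may suppose that this component is nonzero, so that it equals $O_{k+1}$. Write
\[
Df=\sum_i\langle p_i,f\rangle e_i\qquad(f\in O_{k+1},\ p_i\in A_{k+1}).
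\]

Let $B\subseteq A$ be the subalgebra of squares. It commutes with linear vector fields and with multiplication by $E$, and $A$ is a free $B$-module on the square-free monomials in the $t_i$. As $p_i$ has the same $T$-weight as $t_i$,
\[
p_i=b_it_i+c_i\hat t_i,\qquad \hat t_i=\prod_{j\ne i}t_j,\quad b_i,c_i\in B.
\]
Here $c_i=0$ if $v\notin V_1$, in particular if $n\leqslant3$. If $k=1$, degrees force $p_i=0$. If $k\geqslant2$, then $D$ commutes with $D_{e_ie_j}$, which acts on $A$ as the derivation interchanging $t_i,t_j$ and killing the other $t_l$. This commutation is equivalent to
\begin{equation}\label{bc}
b_i=b,\qquad c_i=c,\qquad c\,(t_i+t_j)^2=0\qquad\text{for all }i,j.
\end{equation}

Now $D$ kills every $\{f,g\}\in O_{k+1}$ with $\deg f,\deg g\geqslant3$, since it kills $f$ and $g$. Let $O^{\rm ev}$ be the span of the $x^{(\alpha)}$ with all $\alpha_i$ even. It is dual to $B$, and $VO^{\rm ev}\subseteq EO$. For $n\geqslant4$ and $F\in O^{\rm ev}$ of degree $\deg c$, the relation $Ee_1\cdots e_n=0$ gives
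\[
\{Fe_1\cdots e_{n-3}e_n,\ e_{n-2}e_{n-1}e_n\}=Fe_1\cdots e_{n-1}.
\]
The value of $p_n$ on this element is $\langle c,F\rangle$. So $c=0$ unless $n=4$ and $c\in K$. In that case $c=0$ by \eqref{bc}, because the $t_i+t_j$ span $V^0\not\subseteq V_1$.

For homogeneous $F,H\in O^{\rm ev}\cap\mm$ with $\deg FH=k$,
\[
\{Fe_1,\ He_1e_2\}\equiv FHe_2\pmod{E^2O}.
\]
The value of $p_2=bt_2$ on this element is $\langle b,FH\rangle$. Every nonconstant even monomial other than the $x_i^{(2^s)}$ is such a product $FH$. Hence $b=0$, or $k$ is a power of 2 and $b=\sum\gamma_i\partial_i^k=a^k$ with $a\in V$. Finally, $Df=bf$ on $O_{k+1}$.
\end{proof}

\begin{proposition}\label{flag}
Let $\LL$ be a filtered deformation of $L$ satisfying \eqref{H}, or a Hamiltonian algebra with $|\delta|>2$. Then $\F(\LL,\LL_0)=\F$.
\end{proposition}
\begin{proof}
Let $y\in\LL$ have class $a\in V$. The derivation $(\ad y)^{2^j}$ lowers the filtration by at most $2^j$ and induces $(\ad a)^{2^j}$ on $L$. By \eqref{low}, the latter vanishes exactly when $a\in V_j$. A derivation normalizing $\LL_0$ preserves the filtration. So for $a\notin V_j$ there is no decomposition as in Theorem \ref{emb}.

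For $a\in V_j$, the leading term of $(\ad y)^{2^j}$ has degree greater than $-2^j$. If this degree is negative, the term is $(\ad a')^{2^i}$ with $i<j$. This follows from Proposition \ref{der} in the first case, and by computing in $\overline W$ in the second. Subtract $(\ad y')^{2^i}$, where $y'$ lifts $a'$, and repeat until the filtration is preserved.
\end{proof}

\begin{theorem}\label{def}
Under \eqref{H}, every filtered deformation $\LL$ of $L$ embeds in $W(\F)$, inducing the identity on $L$, so that
\[
P^{(1)}(\F,\omega)\subseteq\LL\subseteq\widetilde P(\F,\omega)
\]
for a Hamiltonian form $\omega$ with coefficients in $O(\F)$ and $\omega(0)=\omega_0$. The embedding and the form are unique up to an admissible automorphism.
\end{theorem}
\begin{proof}
Theorem \ref{emb} and Proposition \ref{flag} give the embedding and its uniqueness. After a linear change it induces the identity on $V$, and hence on $L$. The form is then unique by Lemma \ref{schur}(3).

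Let $\GG\subseteq\overline W$ be the 2-closure of $\LL$, and put $\GG_0=\GG\cap W_{(0)}$. Choose $y_i\in\LL$ with leading terms $\partial_i$. The $y_i^{2^s}$, $s<m_i$, form a basis of $\GG$ modulo $\GG_0$. So the restricted enveloping algebra is $\mathfrak u(\GG)=\bigoplus_{\alpha\leqslant\delta}\mathfrak u(\GG_0)y^\alpha$, and it acts on forms.

The linear part $\bar g$ of any $g\in\GG_0$ normalizes $L_0$. Therefore $\bar g\omega_0$ is $L_0$-invariant, and so is a multiple of $\omega_0$. But $(\bar g\omega_0)(a,a)=2\omega_0(\bar ga,a)=0$, while $\omega_0$ is non-alternating. Thus $\bar g\omega_0=0$.

On symmetric 2-forms, the map $\eta\mapsto((y^\alpha\eta)(0))_{\alpha\leqslant\delta}$ is unitriangular in the monomial coefficients, hence bijective. Define $\omega$ by $\omega(0)=\omega_0$ and $(y^\alpha\omega)(0)=0$ for $\alpha\ne0$. Since $(g\eta)(0)=\bar g\,\eta(0)$ for $g\in\GG_0$, we get $(p\omega)(0)=0$ for all $p$ in the augmentation ideal of $\mathfrak u(\GG)$. Taking $p=y^\alpha y$ shows that $y\omega=0$ for all $y\in\LL$.

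The form $d\omega$ is invariant too, so $(d\omega)(0)$ is $T$-invariant. By \eqref{H}, no product $t_it_jt_k$ has weight zero. Hence $(d\omega)(0)=0$, and $d\omega=0$ by Lemma \ref{schur}(3). Thus $\LL\subseteq\widetilde P(\F,\omega)$.

It remains to show that $J=\LL\cap P(\F,\omega)$ contains $P^{(1)}$. Put $N=\bigoplus_{0<k<|\delta|}O_k$. Then $N\subseteq[N,N]$: indeed $[V,O_{k+1}]=O_k$, and the $e_ie_j$ act on $O_{|\delta|-1}=Vx^{(\delta)}$ as on $V$. Since $J\supseteq[\LL,\LL]$, we have $\gr J\supseteq N$. So either $J=P$, or $J$ is a perfect subalgebra of codimension 1. In the second case $J$ acts trivially on $P/J$, whence $[P,P]\subseteq J$.
\end{proof}

\begin{remark}\label{counter}
For $n=4$, \cite{KKC} allows every nontrivial flag. The only such flags excluded by \eqref{H} have $V_1=V^0$ and heights $(1,1,1,\mu)$, $\mu\geqslant2$. For these the theorem is false.

Make the last height infinite and complete, obtaining $\widehat P=\widehat O/K$, where $t_i^2=t_j^2$ on $\widehat O$. Put $Df=\sum(\hat t_if)t_i$. This field annihilates $\omega_0$, since $t_j\hat t_i=t_i\hat t_j$. The map $D$ commutes with $V$. It also commutes with $\widehat P_0$, which is spanned by the $e_ie_j$ (see \eqref{bc}) and the Euler field. So the Leibniz rule holds for pairs of total degree at most 1, and then for all pairs by induction, commuting with $V$. Since $t_1$ is surjective on $\widehat P$, we have $D\widehat P\subseteq\widehat P$.

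The derivation $t_1^{2^\mu}$ is surjective and has lower degree than $D$. Hence $\LL=\Ker(t_1^{2^\mu}+D)$ is a filtered deformation of $\Ker t_1^{2^\mu}$, which is a graded Hamiltonian algebra for $\F$. On $\LL$ we have $(\ad t_1)^{2^\mu}=D$. This has degree $-2$, and $D(e_2e_3e_4)\ne0$. But the elements of degree $-2$ in $\overline W$ are the $a^2$, $a\in V$, and they kill $e_2e_3e_4$. So $\LL$ has no filtered embedding in $W(\F)$.
\end{remark}

\section{Hamiltonian forms with non-constant coefficients}

Let $G'$ be the group of admissible automorphisms $\sigma$ with $\sigma f-f\in\mm^2$ for all $f\in O$. The ideal $\mm^2$ is closed under divided powers. Hence any substitution $x_i\mapsto x_i+h_i$ with $h_i\in\mm^2$ defines an element of $G'$, and also $\sigma z_i-z_i\in\mm^2$.

Let $\ZZ$ be the space of closed alternating 2-forms vanishing at $0$, so that the Hamiltonian forms with initial term $\omega_0$ make up $\omega_0+\ZZ$. The monomials of degree at least 2 outside $\mm^2$ are the $x_r^{(2^l)}$, $l\geqslant1$, and
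\begin{equation}\label{parts}
d(x_r^{(2^l)}dx_k)=d(x_kx_r^{(2^l-1)}dx_r)\quad(k\ne r),\qquad d(x_r^{(2^l)}dx_r)=0.
\end{equation}
Therefore $\ZZ=d(\mm^2\Omega^1)+\langle dz_idz_j\rangle$. Put $\BB=d(\mm^3\Omega^1)$. For $f,g\in\mm$,
\[
(d(fg))^{(2)}=fg\,df\,dg,\qquad (d(f+g))^{(2)}=(df)^{(2)}+(dg)^{(2)}+d(f\,dg).
\]
The first expression vanishes if $f$ is a product of two elements of $\mm$. So $g\mapsto(dg)^{(2)}$ induces an additive map $\mm^2/\mm^3\to\ZZ/\BB$, and
\[
\Gamma=\{\,d\varphi+(d(v\ip\varphi))^{(2)}\mid\varphi\in\mm^2\Omega^1\,\}+\BB
\]
is an additive subgroup of $\ZZ$.

\begin{proposition}\label{orbit}
The $G'$-orbit of any $\omega\in\omega_0+\ZZ$ is $\omega+\Gamma$.
\end{proposition}
\begin{proof}
Let $\sigma x_i=x_i+h_i$, $h=\sum h_i\partial_i$ and $\varphi=h\ip\omega_0$. As $\sigma$ runs over $G'$, the form $\varphi$ runs over $\mm^2\Omega^1$. We claim that
\begin{equation}\label{key}
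\sigma\omega-\omega\equiv d\varphi+(d(v\ip\varphi))^{(2)}\pmod\BB.
\end{equation}
First, $\sigma$ is trivial on $\ZZ/\BB$. For $f\in\mm^2$ and $g_i=\sigma z_i-z_i$ we have
\begin{gather*}
(\sigma-1)(f\,dx_i)=(\sigma f-f)\,dx_i+\sigma f\,dh_i\in\mm^3\Omega^1,\\
(\sigma-1)(dz_idz_j)=d(g_i\,dz_j+g_j\,dz_i+g_i\,dg_j)\in\BB.
\end{gather*}
Next, write $\omega_0=(du)^{(2)}+\sum_{i<j}a_{ij}dx_idx_j$. Then
\[
\sigma\omega_0-\omega_0=d\varphi+(d(hu))^{(2)}+\sum_{i<j}a_{ij}\,d(h_i\,dh_j),
\]
and $hu=v\ip\varphi$. This proves \eqref{key}.

It remains to show that $\omega'$ is conjugate to $\omega$ whenever $\omega'-\omega\in\BB$. Give $dx_i$ degree 1. The lowest component of $\omega'-\omega$ is $d\varphi$, with $\varphi\in\mm^3\Omega^1$ homogeneous of some degree $k\geqslant4$. For the corresponding $\sigma$, \eqref{key} gives $\sigma\omega-\omega\in\BB$. The lowest component of this difference is also $d\varphi$: the terms quadratic in $h$ have degree $2k-2$, and $(\sigma-1)(\omega-\omega_0)$ starts in degree at least $k+1$. So $\omega'-\sigma\omega\in\BB$ starts in a higher degree, and the process terminates.
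\end{proof}

Put $I=\{i\mid vx_i\ne0\}$. Then $v\in V_1$ means that $m_i=1$ for all $i\in I$.

\begin{theorem}\label{darboux}
(1) If $v\notin V_1$, every Hamiltonian form with initial term $\omega_0$ is $G'$-conjugate to $\omega_0$.

(2) Let $v\in V_1$ and $\omega=\omega_0+d\varphi+\sum_{i<j}b_{ij}dz_idz_j$. Suppose that the coefficients of $\varphi$ start in degree at least 2, and that $\varphi$ has no terms $x_r^{(2^l)}x_s^{(2^t)}dx_k$ with $k\in I$. Then $\omega$ is $G'$-conjugate to
\[
\omega_0+\sum_{i<j,\ \{i,j\}\cap I\ne\emptyset}b_{ij}dz_idz_j .
\]
\end{theorem}
\begin{proof}
Taking $\varphi=df$ in the definition of $\Gamma$ shows that $(d(vf))^{(2)}\in\Gamma$ for $f\in\mm^3$. Put $\xi_i=x_i^{(2^{m_i-1})}$, so that $(d(\xi_i\xi_j))^{(2)}=dz_idz_j$. Hence $K\,dz_idz_j\subseteq\Gamma$ whenever $\xi_i\xi_j\in v(\mm^3)$.

(1) Choose the basis so that $v=\partial_1$, $m_1>1$. Then $v(x_1\xi_i\xi_j)=\xi_i\xi_j$, so $\langle dz_idz_j\rangle\subseteq\Gamma$. If $\varphi\in\mm^2\Omega^1$ has degree $k\geqslant3$, then $d\varphi$ is congruent modulo $\Gamma$ to an element of $\ZZ$ of degree $2k-2>k$. By descending induction on the degree, $\Gamma=\ZZ$.

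(2) For $i,j\notin I$ and $k\in I$ we have $v(x_k\xi_i\xi_j)=(vx_k)\xi_i\xi_j$, so $K\,dz_idz_j\subseteq\Gamma$. Rewrite the terms $x_r^{(2^l)}dx_k$ of $\varphi$ by \eqref{parts}; here $r\notin I$, because $m_r>1$. Then $\varphi\in\mm^2\Omega^1$ and $v\ip\varphi\in\mm^3$, so $d\varphi\in\Gamma$.
\end{proof}

\begin{corollary}\label{rigid}
If $v\notin V_1$, every filtered deformation $\LL$ of a graded Hamiltonian algebra $L$ is isomorphic to $L$.
\end{corollary}
\begin{proof}
Condition \eqref{H} holds, since $v\in V^0$ for $n=4$. Embed $\LL$ by Theorem \ref{def}. We have $P^{(1)}=P$, because $\{x^{(2)},x^{(\delta)}\}=(vx)^2x^{(\delta)}$ for $x\in E_1$. So $\LL$ corresponds to a subspace $S\subseteq\widetilde O/O$, and $L$ corresponds to $\gr S$. The admissible substitutions
\[
x_i\mapsto x_i+\sum_{m_j>m_i}c_{ij}x_j^{(2^{m_j-m_i})}
\]
preserve $\omega(0)$ and act on $\widetilde O/O$ by $z_i\mapsto z_i+\sum c_{ij}^{2^{m_i}}z_j$. We may therefore assume that $S=\gr S$. Now apply Theorem \ref{darboux}(1), noting that $G'$ is trivial on $\widetilde O/O$.
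\end{proof}

\begin{remark}\label{scalar}
Let all heights be 1, let $n\geqslant6$ be even, and put $\omega_\kappa=\omega_0+(d(\kappa e_1u))^{(2)}$. The homothety by $\lambda$ takes $\omega_\kappa$ to $\lambda^2\omega_{\lambda\kappa}$, so the algebras $P(\F,\omega_\kappa)$, $\kappa\ne0$, are all isomorphic. Yet the forms are pairwise inequivalent.

Indeed, an equivalence of $\omega_\kappa$ with $\omega_{\kappa'}$ is a linear isometry $g$ followed by an element of $G'$, and $g$ fixes $u$ and $v$. By Proposition \ref{orbit}, $(dq)^{(2)}\in\Gamma$ for $q=(\kappa\,ge_1+\kappa'e_1)u$. Comparing the components of degree 3, and then the cohomology classes, gives $q=vf$ with $f\in O_3$. Hence $0=vq=(\kappa+\kappa')u$.
\end{remark}

\section{Invariance of the filtration and classification}

In this section $\LL$ and $\LL'$ are Hamiltonian algebras for $(\F,\omega)$ and $(\F',\omega')$, in $n$ and $n'$ variables. As in \cite{KKC}, each is assumed to satisfy
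\begin{equation}\label{size}
n\geqslant5,\quad\text{or}\quad n\in\{3,4\}\text{ and }\dim V_1\leqslant1,\quad\text{or}\quad n=2\text{ and }V_1=0.
\end{equation}

\begin{theorem}\label{inv}
Every isomorphism $\LL\to\LL'$ maps $\LL_0$ onto $\LL'_0$.
\end{theorem}
\begin{proof}
Identify the two algebras, and assume that $n'\leqslant n$. Put $\MM=\LL_0'$, let $M\subseteq L$ be its associated graded algebra for the filtration $\LL_j$, and put $U=M_{-1}$. Then $M$ has codimension $n'$. If $U=0$, then $\MM\subseteq\LL_0$, and equality follows. We exclude the other possibilities.

\smallskip\noindent\underline{Step 1: $U\ne V$.}
Let $Z$ be the last nonzero term of the filtration $\LL'_j$. It is an ideal of $\MM$. By \eqref{size}, $\deg z_i<|\delta|-1$ in each of the two algebras, so $\dim Z\leqslant n'$. Hence $\operatorname{rank}\ad y\leqslant2n'\leqslant 2n$ for all $y\in Z$.

If $U=V$, then $\gr Z$ is $V$-stable, so some $y\in Z$ has a leading term $0\ne a\in V$. Put $m=\sum m_i$. The rank of $a$ on $O$ is at least $2^{m-1}$, so $\operatorname{rank}\ad y\geqslant2^{m-1}-2$ by \eqref{low}. This exceeds $2n$, since $m\geqslant n$ for $n\geqslant5$ and $m\geqslant n+2$ otherwise.

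\smallskip\noindent\underline{Step 2: a bound for the codimension.}
Let $0<d=\dim U<n$ and $l=n-d=\dim U^\perp$. If $f\in M\cap O_k$, then $k-1$ brackets with elements of $U$ take $f$ into $U$, and the resulting linear function is killed by $U^\perp$. So the subspace $U^{k-1}U^\perp$ of $A_k$ annihilates $M\cap O_k$. By \eqref{low},
\begin{equation}\label{count}
n\geqslant n'\geqslant\sum_{0<k<|\delta|}\dim U^{k-1}U^\perp .
\end{equation}

Suppose that $U^\perp\subseteq U$. Choose a coordinated basis compatible with this chain, and let $\rho\geqslant l$ and $\mu\geqslant d$ be the sums of the heights in $U^\perp$ and $U$. The sum in \eqref{count} is the dimension of the ideal generated by $U^\perp$ in $K[U]\subseteq A$, namely $2^\mu(1-2^{-\rho})$. For $n\geqslant5$ this is at least $2^d-2^{d-l}>d+l$, since $d\geqslant l$. For $(d,l)=(1,1),(2,1),(2,2),(3,1)$ it is at least $3,4,7,16$ respectively, by \eqref{size}. Each case contradicts \eqref{count}.

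So there is $w\in U^\perp\setminus U$. Multiplication by $w$ is injective on $K[U]$. The terms $k=1,2,3$ of \eqref{count} are therefore at least $l$, $d$ and $\dim U^2$. As $l+d=n$, this forces $U^2=0$ and $UU^\perp=Uw$. Thus $U=Ka$ with $a\in V_1$, and $U^\perp\subseteq Ka+Kw$. By \eqref{size}, the only possibility is $n=3$, $V_1=Ka$ and $U^\perp=Ka+Kw$.

\smallskip\noindent\underline{Step 3: the remaining case.}
Now \eqref{count} is an equality. Hence $\LL_1\subseteq\MM$, the space $L_0/M_0$ is a line, and $M\cap O_2$ is the kernel of $aw$. Put $Q=\LL/\MM$ and $Q_0=(\LL_0+\MM)/\MM\cong L_0/M_0$.

An element of $\LL_1$ with leading term $f\in O_3$ kills $Q_0$. It maps $Q/Q_0=V/U$ to $Q_0$ by the functional $a'\mapsto\langle awa',f\rangle$. The map $a'\mapsto awa'$ is injective on $V/U$, because the other two heights exceed 1. So $\MM$ induces on $Q$ a two-dimensional space of operators with image in the line $Q_0$.

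But $\MM=\LL'_0$ acts on $Q$ by operators symmetric with respect to $\omega'(0)$. A symmetric operator with image $Q_0$ has kernel $Q_0^\perp$, so it is unique up to a scalar. This is a contradiction.
\end{proof}

\begin{theorem}\label{main}
Assume \eqref{size}.

(1) Every isomorphism $\LL\to\LL'$ is induced by a unique admissible isomorphism $\sigma\colon O(\F)\to O(\F')$, and $\sigma\omega\in K^*\omega'$. Conversely, any such $\sigma$ maps $P^{(1)}$, $P$ and $\widetilde P$ for $(\F,\omega)$ onto the corresponding algebras for $(\F',\omega')$. In particular,
\[
\operatorname{Aut}\LL\cong\{\sigma\text{ admissible}\mid\sigma\omega\in K^*\omega,\ \sigma\LL\sigma^{-1}=\LL\}.
\]

(2) Let $\omega,\omega'$ have constant coefficients. If $\LL\cong\LL'$, the two forms have the same invariants $n_{qr}$, $n^1_{qr}$. Conversely, if the invariants coincide, the algebras $P^{(1)}$, $P$, $\widetilde P$ for the two forms are respectively isomorphic as graded algebras.
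\end{theorem}
\begin{proof}
(1) By Theorem \ref{inv} and Proposition \ref{flag}, an isomorphism carries $\LL_0$ to $\LL'_0$ and $\F$ to $\F'$. By Theorem \ref{emb}, it is induced by an admissible $\sigma$. The form $\sigma\omega$ is $\LL'$-invariant, so Lemma \ref{schur} gives first $(\sigma\omega)(0)=\lambda\omega'(0)$ and then $\sigma\omega=\lambda\omega'$. If an admissible automorphism $\sigma$ centralizes $\LL$, its linear part is trivial. The lowest component of $\sum(\sigma x_i-x_i)\partial_i$ then has positive degree and commutes with $V$, so $\sigma=1$. The converse is clear.

(2) The linear part of $\sigma$ takes $\F$ to $\F'$ and $\omega$ to $\lambda\omega'$. Since $K$ is perfect, a homothety removes $\lambda$, and the invariants coincide. Conversely, if they coincide, Theorem \ref{bil} gives a linear admissible isomorphism taking $\omega$ to $\omega'$.
\end{proof}

\begin{thebibliography}{99}
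\bibitem{Al} A.A. Albert, Symmetric and alternate matrices in an arbitrary field, I, Trans. Amer. Math. Soc. 43 (1938), 386--436.
\bibitem{Bl} R.J. Blattner, Induced and produced representations of Lie algebras, Trans. Amer. Math. Soc. 144 (1969), 457--474.
\bibitem{Kap} I. Kaplansky, Some simple Lie algebras of characteristic 2, Lecture Notes in Math. 933 (1982), 127--129.
\bibitem{Kon} A.V. Kondrateva, Non-alternating Hamiltonian Lie algebras in three variables, arXiv:2101.00398.
\bibitem{KK1} A.V. Kondrateva, M.I. Kuznetsov, Filtered deformations of graded non-alternating Hamiltonian Lie algebras, Izv. Vyssh. Uchebn. Zaved. Mat. 2024, no.~9, 100--105.
\bibitem{KK2} A.V. Kondrateva, M.I. Kuznetsov, On an embedding theorem for filtered deformations of graded nonalternating Hamiltonian Lie algebras, Zhurnal SVMO 26:4 (2024), 392--403.
\bibitem{KKC} A.V. Kondrateva, M.I. Kuznetsov, N.G. Chebochko, Non-alternating Hamiltonian Lie algebras in characteristic 2. I, arXiv:1812.11213.
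\bibitem{K} M.I. Kuznetsov, Truncated induced modules over transitive Lie algebras of characteristic $p$, Math. USSR-Izv. 34:3 (1990), 575--608.
\bibitem{Lin} L. Lin, Non-alternating Hamiltonian algebra $P(n,m)$ of characteristic two, Comm. Algebra 21 (1993), 399--411.
\bibitem{S} S.M. Skryabin, The normal shapes of the symplectic and contact forms over algebras of divided powers, arXiv:1906.11496 (translation of a 1986 manuscript).
\bibitem{Sk} S.M. Skryabin, Modular Lie algebras of Cartan type over algebraically non-closed fields, I, II, Comm. Algebra 19 (1991), 1629--1741; 23 (1995), 1403--1453.
\end{thebibliography}

\end{document}
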